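\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\osc}{\operatorname*{osc}}

\title{Regularity for non-coercive viscous Hamilton--Jacobi equations\\ under H\"ormander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
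\maketitle

\begin{abstract}
We prove interior regularity for viscous Hamilton--Jacobi equations built on an arbitrary system of H\"ormander vector fields with drift. The Hamiltonian may grow like any power $q>1$ in the controlled directions and has no coercivity in the others. No controllability is assumed. If the data are smooth and satisfy a standard structure condition, viscosity solutions obey an interior gradient bound and are smooth. For H\"older continuous Hamiltonians and $L^p$ source terms, they are H\"older continuous. If only upper and lower bounds on the Hamiltonian are known, they have a logarithmic modulus of continuity, and for every $q>2$ this form of modulus is optimal. The same construction shows that the H\"older estimate known for first order equations driven by controllable linear systems fails for controllable nonlinear ones. The estimates are obtained by doubling variables, with a test function corrected by the solution of a linear hypoelliptic equation.
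\end{abstract}

\section{Introduction}

A Hamilton--Jacobi (HJ) equation whose Hamiltonian grows fast in the gradient regularises its solutions. For superlinear first order equations, and for superquadratic second order ones, bounded solutions are H\"older continuous without any regularity or convexity of the Hamiltonian \cite{CC,CLP,CS,SV}. When the Hamiltonian is regular, Bernstein's method gives interior gradient bounds \cite{Lions,Barles,AT}. Both theories use coercivity in every direction.

In many control problems the controller acts in a few directions only, and the Hamiltonian is coercive in no others. Griffin-Pickering and M\'esz\'aros \cite{GM} asked whether H\"older regularity survives this degeneracy. They proved that it does for first order equations driven by a \emph{linear} system satisfying the Kalman rank condition. Here we take up the question for \emph{nonlinear} systems.

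Let $X_0,\dots,X_m$ be smooth real vector fields on an open set $\sU\subset\R^n$, and write
\[
\cL:=X_0-\sum_{i=1}^mX_i^2,\qquad Xu:=(X_1u,\dots,X_mu).
\]
We study the equation
\begin{equation}\label{eq:HJ}
\cL u+H(z,Xu)=f(z)\qquad\text{in }\sU .
\end{equation}
For $H$ convex in its second variable, this is the Bellman equation of the control system
\[
dZ=-X_0(Z)\,dt+\sum_{i=1}^mX_i(Z)\big(\beta^i\,dt+\sqrt2\circ dW^i\big).
\]
Time, if present, is one of the coordinates of $z$. For instance, $X_0=\partial_t+\langle Ax,\nabla_x\rangle$ with constant $X_i$ gives the viscous version of the equations in \cite{GM}, including the kinetic one.

Our only geometric hypothesis is the following.

\begin{hyp}\label{hyp:Hor}
Give $X_0$ the weight $2$ and $X_1,\dots,X_m$ the weight $1$. For some $r\ge2$, these fields and their commutators of total weight at most $r$ span $\R^n$ at every point of $\sU$.
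\end{hyp}

We consider both rough and regular Hamiltonians. The latter are those satisfying the next assumption.

\begin{hyp}\label{hyp:H}
$H(z,\xi)$ is $C^1$ in $\xi\in\R^m$, and there are $q>1$, $\gamma\in(0,1]$ and $0<\lambda\le\Lambda$ such that
\begin{enumerate}[(i)]
\item $|H|\le\Lambda(1+|\xi|^q)$ and $|D_\xi H|\le\Lambda(1+|\xi|^{q-1})$;
\item $\xi\cdot D_\xi H-H\ge\lambda|\xi|^q-\Lambda$;
\item $|H(z,\xi)-H(z',\xi)|\le\Lambda|z-z'|^\gamma(1+|\xi|^q)$.
\end{enumerate}
\end{hyp}

\begin{remark}[Comments on the assumptions]
Some bracket condition is needed: if $f=H(\cdot,0)=0$, every function annihilated by $X_0,\dots,X_m$ is a solution. Conditions (i) and (ii) hold for $C^1$ convex Hamiltonians with two-sided growth of order $q$. They also hold for non-convex ones which are positive and $q$-homogeneous for large $|\xi|$, with bounds uniform in $z$.

The difficult range is $q>2$. At small scales the Hamiltonian then dominates the diffusion. Yet the first order equation obtained by deleting the diffusion has, in general, no continuity estimate at all (Remark~\ref{rmk:first}). Neither term can be treated as a perturbation of the other.
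\end{remark}

\subsection*{Description of the main results.}

We write $C^\alpha$ for the Euclidean space $C^{k,\alpha-k}$, where $k$ is the integer with $k<\alpha\le k+1$. In particular the exponent $1$ means Lipschitz, while $C^0$ denotes the continuous functions. In the first two theorems $\sK\subset\sU$ is compact. The constant $C$ depends only on $\sK$, $\sU$, the vector fields, $\lambda$, $\Lambda$, the exponents, $\|u\|_{L^\infty}$ and the indicated norm of the source.

The first result extends H\"ormander's theorem to HJ equations of arbitrary power growth.

\begin{thm}\label{thm:main}
Let Assumptions \ref{hyp:Hor} and \ref{hyp:H} hold, let $f\in C(\sU)$, and let $u\in C_b(\sU)$ be a viscosity solution of \eqref{eq:HJ}.
\begin{enumerate}[(i)]
\item If $f\in L^p(\sU)$ with $nr<p<\infty$, then $\|u\|_{C^\alpha(\sK)}\le C$ for $\alpha=\min\{\gamma,\frac1r-\frac np\}$.
\item If $f\in C^\beta(\sU)$ with $\beta\in(0,1]$ and $\beta>\gamma-\frac1r$, then $\|u\|_{C^\gamma(\sK)}\le C$. In particular, for $\gamma=1$ the full gradient of $u$ is locally bounded.
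\item If $\gamma=1$ and $H$, $f$ are smooth, then $u\in C^\infty(\sU)$.
\end{enumerate}
\end{thm}

The second result uses only the growth of the Hamiltonian. As in \cite{CS,GM}, it is stated for a pair of inequalities.

\begin{thm}\label{thm:rough}
Let Assumption \ref{hyp:Hor} hold. Let $q>1$, $0<\lambda\le\Lambda$, $nr<p<\infty$, and let $0\le F\in C(\sU)\cap L^p(\sU)$. Suppose that $u\in C_b(\sU)$ satisfies, in the viscosity sense,
\begin{equation}\label{eq:rough}
\cL u+\lambda|Xu|^q\le F,\qquad \cL u+\Lambda|Xu|^q\ge-F\qquad\text{in }\sU .
\end{equation}
Then there is $b>0$, depending only on $n,r,p,q$ and $\Lambda/\lambda$, such that
\begin{equation}\label{eq:log}
|u(z)-u(z')|\le C\,\big|\log|z-z'|\big|^{-b}\qquad\text{for all }z,z'\in\sK,\ 0<|z-z'|\le\tfrac12 .
\end{equation}
\end{thm}

The coercive theory and \cite{GM} suggest that \eqref{eq:log} should improve to a H\"older estimate. It does not.

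\begin{thm}\label{thm:counter}
Let $\lambda=8^{-q}$ and $\Lambda=8^q$. In each of the following cases there are polynomial vector fields on some $\R^n$ satisfying Assumption~\ref{hyp:Hor}, and a function $u\in C(\R^n)$ which is not locally H\"older continuous with any exponent. In fact \eqref{eq:log} fails for all large $b$.
\begin{enumerate}[(i)]
\item For any $q>2$: $u$ satisfies \eqref{eq:rough} with $F=0$.
\item For any $q>1$: $u$ satisfies the first order inequalities $X_0u+\lambda|Xu|^q\le0\le X_0u+\Lambda|Xu|^q$. Here $X_0=\partial_t+X_0'$, and the system $\dot x=X_0'+\sum_i\beta^iX_i$ on $\R^{n-1}$ joins any two states in any positive time.
\end{enumerate}
\end{thm}

\begin{remark}
Part (ii) shows that the Kalman condition in \cite{GM} cannot be replaced by controllability of a nonlinear system. The theorem of \cite{GM} is not a special case of Theorems~\ref{thm:main} and \ref{thm:rough}, which need the diffusion. We do not claim that the threshold $p>nr$, or the values of $\alpha$ and $b$, are optimal.
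\end{remark}

\subsection*{The strategy of the proofs.}

{\it Step 1. Creating a discount term.} For an equation with a large zero order term $\mu u$, doubling variables gives H\"older and Lipschitz bounds without any ellipticity. Equation \eqref{eq:HJ} has no such term. We create one by adding to the test function a corrector $\psi$ for which, roughly, $\cL\psi=\mu u$. By the linear theory, $\psi$ and $X\psi$ are smoother than $u$ by a fixed fraction of a derivative. The Hamiltonian sees the corrector only through $X\psi$, so the same gain passes to $u$. Finitely many repetitions give the Lipschitz bound.

\medskip

{\it Step 2. Improvement of oscillation.} Step 1 also applies to a subsolution lying below a supersolution. If $u\ge0$ satisfies \eqref{eq:rough} with $F=0$, then $u$ and a small multiple of $u$ form such a pair for one regular Hamiltonian. This gives a Harnack inequality. The oscillation drops by a fixed factor when the radius passes from $R$ to $R^\nu$, which explains the logarithm.

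\medskip

{\it Step 3. The counterexamples.} A drift $x^k\partial_y$ with $k$ even pushes in one direction only, and so supports very steep fronts. We insert such a front in a region where the solution is affine. Its steepest part is then used to host the next front. At each stage the height is multiplied by a constant, while the width is raised to a power.

\subsection*{Literature review.}

For uniformly parabolic equations with coercive Hamiltonians, Lipschitz and maximal regularity estimates with $L^p$ data are available; see \cite{CG,KZ} and the references there. For hypoelliptic diffusions, the closest results that we know concern at most quadratic growth or short times. They include the derivative bounds of Crisan and Delarue \cite{CD}, and the works \cite{DF,MS,MMM} motivated by mean field games. To our knowledge, for $q>2$ no interior continuity estimate was known for general H\"ormander systems with drift.

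For first order problems, continuity of value functions under bracket conditions is studied in \cite{AL,Prandi,BFS}. That a drift of the type $x^k\partial_y$ can destroy this continuity is known from the work of Agrachev and Lee \cite{AL}.

Several of our tools are classical. The change of unknown and the weighted doubling of variables belong to the weak Bernstein method \cite{Barles,AT}. Trading a rough term for the solution of a linear equation is the idea of Zvonkin's transform and of the It\^o--Tanaka trick \cite{Zv,FGP}; here it is applied to the unknown itself. Reducing the oscillation by comparison with model equations follows \cite{CS,GM}.

\medskip

Section~\ref{sec:prelim} collects the linear estimates and two facts about viscosity solutions. Section~\ref{sec:reg} proves Theorems~\ref{thm:main} and \ref{thm:rough}, and Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}.

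\section{Properties of the Linear Operator and the HJ Equation}\label{sec:prelim}

\subsection{Geometric Setup}

All the estimates are local. We fix an open ball $B$ of radius at most $\frac12$ with $\ov B\subset\sU$, and regard a neighbourhood of $\ov B$ as a subset of a large flat torus $\T^n$. Let $0\le\chi\le1$ be a smooth cut-off supported in this neighbourhood, with $\{\chi=1\}=\ov B$.

We replace each $X_i$, $0\le i\le m$, by $\chi X_i$, and add the fields $(1-\chi)\partial_1,\dots,(1-\chi)\partial_n$ with weight one. The new system satisfies Assumption~\ref{hyp:Hor} on $\T^n$ with the same $r$. Indeed the added fields span outside $\ov B$, and $1-\chi$ vanishes to infinite order on $\ov B$. The associated operator agrees with $\cL$ in $B$, and we keep the same notation for it.

\subsection{Linear Correctors}

We use the following published results.
\begin{itemize}
\item For every constant $\mu$, the operator $\cL+\mu$ is hypoelliptic \cite{Hor}.
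\item Let $1<p<\infty$ and $\phi,\cL\phi\in L^p_{\rm loc}$. Then $X_i^2\phi\in L^p_{\rm loc}$ for $i\ge1$. If moreover $\cL\phi$ lies locally in the Bessel potential space $L^p_a$, $a\ge0$, then $\phi$ lies locally in $L^p_{a+2/r}$ \cite[Theorem 18]{RS}. See also \cite{BZ} for the second order estimate.
\end{itemize}

\begin{lemma}\label{lem:linear}
There is $\mu_0>0$ such that $\cT:=(\cL+\mu_0)^{-1}$ is well defined on $C^\infty(\T^n)$. The operators $\cT$ and $X_i\cT$, $i\ge1$, extend to bounded maps
\begin{enumerate}[(i)]
\item from $L^p$ to $C^{1/r-n/p}$, for $nr<p<\infty$;
\item from $C^\beta$ to $C^{\beta+s}$, for $\beta\ge0$ and $0<s<1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth $\phi$ and $p\ge2$ we have $\cL|\phi|^p\le p|\phi|^{p-2}\phi\,\cL\phi$. Take $\mu_0=1+\|\cL^*1\|_\infty$ and integrate. This gives
\[
\|\phi\|_p^p\le\int|\phi|^{p-2}\phi\,(\cL+\mu_0)\phi,\qquad\text{hence}\qquad \|\phi\|_p\le\|(\cL+\mu_0)\phi\|_p .
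\]
For $p=2$ the same bound follows for the adjoint. By the Hahn--Banach theorem and hypoellipticity, $(\cL+\mu_0)\phi=g$ has a unique smooth solution for every smooth $g$. The results quoted above and the closed graph theorem give, for every integer $k\ge0$,
\begin{equation}\label{eq:RS}
\|\phi\|_{L^p_{2/r}}+\sum_{i\ge1}\|X_i^2\phi\|_p\le C\|g\|_p,\qquad \|\phi\|_{W^{k,p}}\le C_k\|g\|_{W^{k,p}} .
\end{equation}

Taylor's formula along the flow of $X_i$ shows that, for $0<\tau\le1$,
\begin{equation}\label{eq:flow}
\big\|X_i\phi-\tau^{-1}(\phi\circ e^{\tau X_i}-\phi)\big\|_p\le C\tau\|X_i^2\phi\|_p .
\end{equation}
Composition with $e^{\tau X_i}$ is uniformly bounded on $L^p_{2/r}$. Therefore
\[
\|X_i\phi(\cdot+h)-X_i\phi\|_p\le C\big(\tau+|h|^{2/r}\tau^{-1}\big)\|g\|_p .
\]
With $\tau=|h|^{1/r}$, we find that $X_i\phi$, like $\phi$, is bounded by $C\|g\|_p$ in the Besov space $B^{1/r}_{p,\infty}$. This space embeds in $C^{s_0}$ for $s_0=1/r-n/p$, which proves (i).

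For a multi-index $a$ with $|a|\le k$, the function $[\cL,\partial^a]\phi$ is a combination, with smooth coefficients, of the functions $X_i\partial^{a'}\phi$ and $\partial^{a'}\phi$ with $i\ge1$ and $|a'|\le k$. Apply \eqref{eq:RS} to $\partial^a\phi$ and sum over $a$. The terms $\|X_i\partial^{a'}\phi\|_p$ are absorbed using \eqref{eq:flow} with $\tau$ small. We obtain
\[
\|(\cL+\mu_0)\partial^a\phi\|_p\le C\|g\|_{W^{k,p}}\qquad\text{for }|a|\le k .
\]
By (i), $\cT$ and $X_i\cT$ thus map $W^{k,p}$ to $C^{k+s_0}$ for every integer $k\ge0$. By real interpolation they gain $s_0$ derivatives in the H\"older--Zygmund scale. Choosing $p$ so large that $s_0>s$ gives (ii).
\end{proof}

\subsection{Viscosity Solutions}

From now on differential inequalities are meant in the viscosity sense, and $\bar q:=\max\{q,2\}$.

Let $|u|\le M$ and $V=(u+M+1)^{1/2}$. Then $V$ takes values in $I:=[1,(2M+1)^{1/2}]$. For smooth functions $\cL u=2V\cL V-2|XV|^2$, and the change of unknown is smooth and increasing. Hence, for $\e\ge0$, the inequality $\cL u+H(z,Xu)\le\e$ implies
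\begin{equation}\label{eq:G}
\cL V+G(z,V,XV)\le\e,\qquad\text{where}\quad G(z,v,\eta):=\frac{H(z,2v\eta)}{2v}-\frac{|\eta|^2}{v}.
\end{equation}
The same holds with ``$\ge-\e$'' in place of ``$\le\e$''. The advantage of $G$ is that it increases rapidly in $v$ when $\eta$ is large.

\begin{lemma}\label{lem:G}
Let Assumption~\ref{hyp:H} hold. There are $c_0,C_0>0$, depending only on $q,\lambda,\Lambda,M$, with the following property. If $v>v'$ lie in $I$, $a\ge1$, and
\[
|\eta-\eta'|\le a(v-v'),\qquad |z-z'|^\gamma\le c_0(v-v'),
\]
then $G(z,v,\eta)-G(z',v',\eta')\ge-C_0\,a^{\bar q}(v-v')$.
\end{lemma}

\begin{proof}
With $\xi=2v\eta$ we have
\[
\partial_vG=\frac{\xi\cdot D_\xi H-H}{2v^2}+\frac{|\eta|^2}{v^2}\ge c|\eta|^{\bar q}-C,\qquad |D_\eta G|\le C(1+|\eta|^{\bar q-1}).
\]
Put $\eta_t=\eta'+t(\eta-\eta')$ and integrate along the segment from $(v',\eta')$ to $(v,\eta)$. By Young's inequality,
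\[
\frac{G(z,v,\eta)-G(z,v',\eta')}{v-v'}\ge\int_0^1\Big(c|\eta_t|^{\bar q}-Ca(1+|\eta_t|^{\bar q-1})\Big)dt\ge\frac c2\int_0^1|\eta_t|^{\bar q}\,dt-Ca^{\bar q}.
\]
The last integral is at least $c|\eta'|^{\bar q}$, since all norms on the space of affine paths are equivalent. Finally,
\[
|G(z,v',\eta')-G(z',v',\eta')|\le Cc_0(v-v')(1+|\eta'|^{\bar q}),
\]
and it suffices to take $c_0$ small.
\end{proof}

On the product $B\times B$ we use the diagonal fields and operator
\[
\mathbb X_i:=(X_i(z),X_i(z')),\qquad \mathbb L:=\mathbb X_0-\sum_{i=1}^m\mathbb X_i^2 .
\]

\begin{lemma}\label{lem:doubling}
Let $V_1,V_2$ be continuous with values in $I$, and suppose that $\cL V_1+G(z,V_1,XV_1)\le\e$ and $\cL V_2+G(z,V_2,XV_2)\ge-\e$. Assume that $V_1(z)-V_2(z')-\Xi(z,z')$ has an interior local maximum, near which $\Xi$ is smooth. Then at that point
\[
\mathbb L\Xi+G(z,V_1(z),\eta)-G(z',V_2(z'),\eta')\le2\e
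\]
for some $\eta,\eta'\in\R^m$ with $\eta_i-\eta_i'=\mathbb X_i\Xi$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By \cite[Theorem 3.2]{CIL} there are a limiting superjet $(D_z\Xi,S)$ of $V_1$ and a limiting subjet $(-D_{z'}\Xi,S')$ of $V_2$ such that
\[
\operatorname{diag}(S,-S')\le D^2\Xi+\delta(D^2\Xi)^2 .
\]
Subtract the two viscosity inequalities, evaluate the matrix inequality on the vectors $\mathbb X_i$, and let $\delta\to0$. This gives the claim with $\eta_i=X_i(z)\cdot D_z\Xi$ and $\eta_i'=-X_i(z')\cdot D_{z'}\Xi$.
\end{proof}

\section{Interior Regularity}\label{sec:reg}

Throughout this section $s:=\frac1{2r}$ and $N:=\bar q+3$. We write $B_R=B_R(z_0)$ for a ball whose closure lies in $B$.

\subsection{Ordered Sub- and Supersolutions}

Both positive theorems follow from one estimate.

\begin{prop}\label{prop:key}
Let Assumptions \ref{hyp:Hor} and \ref{hyp:H} hold, and let $\e\ge0$. Let $u_1\le v\le u_2$ belong to $C(\ov B_R)$, with $|u_1|,|u_2|\le M$ and
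\[
\cL u_1+H(z,Xu_1)\le\e,\qquad \cL u_2+H(z,Xu_2)\ge-\e\qquad\text{in }B_R .
\]
Suppose that $\Gamma:=1+\|v\|_{C^{(\gamma-s)_+}(\ov B_R)}$ is finite. Then
\[
u_1(z)-u_2(z')\le C\,\Gamma R^{-2N}|z-z'|^\gamma+C\e R^2\qquad\text{for all }z,z'\in B_{R/2},
\]
where $C$ depends only on $B$, the vector fields, $q,\gamma,\lambda,\Lambda$ and $M$.
\end{prop}

\begin{proof}
Let $V_i=(u_i+M+1)^{1/2}$ and $g=(v+M+1)^{1/2}$, so that $V_1\le g\le V_2$. We use two parameters $\mu,K\ge1$, to be fixed in this order, and a small parameter $\delta>0$. The constants $C,C_1,C_2$ below do not depend on them.

\medskip
\noindent{\bf The Corrector.}
Extend $g$ to $\T^n$ with $C^{(\gamma-s)_+}$ norm at most $C\Gamma$. Let $\tilde g$ be a mollification with $\|\tilde g-g\|_\infty\le\delta$, and set $\phi=\cT\tilde g$. This function is smooth, and Lemma~\ref{lem:linear} gives
\[
\|\phi\|_{C^\gamma}+\|X\phi\|_{C^\gamma}\le C\Gamma .
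\]
Let $\zeta(z)=R^2-|z-z_0|^2$, and define
\[
\psi:=\mu\,\zeta^{-\bar q}\phi,\qquad \Psi(z,z'):=K\big(\zeta(z)^{-N}+\zeta(z')^{-N}\big)|z-z'|^\gamma .
\]
Then $\cL\psi=\mu\zeta^{-\bar q}\tilde g+\mu E$, where
\[
E=-\mu_0\zeta^{-\bar q}\phi+\phi\,\cL(\zeta^{-\bar q})-2X(\zeta^{-\bar q})\cdot X\phi .
\]
For $z,z'\in B_R$ write $d=\min\{\zeta(z),\zeta(z')\}$, so that $d\le R^2\le1$. By concavity, $\zeta\ge d$ on the segment $[z,z']$. The increments of $\psi$, $X\psi$ and $\mu E$ between $z$ and $z'$ are therefore at most $C\mu\Gamma d^{-N}|z-z'|^\gamma$. Moreover
\[
\zeta(z)^{-\bar q}\tilde g(z)-\zeta(z')^{-\bar q}\tilde g(z')\ge d^{-\bar q}\big(g(z)-g(z')-2\delta\big)-C\Gamma d^{-N}|z-z'| ,
\]
and $g(z)-g(z')\ge V_1(z)-V_2(z')$. Hence, for some $C_1$,
\begin{align}
|\psi(z)-\psi(z')|+|X\psi(z)-X\psi(z')|&\le\frac{C_1\mu\Gamma}{K}\,\Psi,\label{eq:psi1}\\
\cL\psi(z)-\cL\psi(z')&\ge\mu d^{-\bar q}\big(V_1(z)-V_2(z')-2\delta\big)-\frac{C_1\mu\Gamma}{K}\,\Psi .\label{eq:psi2}
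\end{align}
Whatever the value of $\mu$, we take
\begin{equation}\label{eq:K}
K:=1+2C_1\mu\Gamma+2/c_0 ,
\end{equation}
with $c_0$ from Lemma~\ref{lem:G}. The coefficient of $\Psi$ in \eqref{eq:psi1} and \eqref{eq:psi2} is then at most $\frac12$.

\medskip
\noindent{\bf Doubling of Variables.}
On $B_R\times B_R$ consider
\[
\Phi(z,z'):=V_1(z)-V_2(z')-\Xi(z,z'),\qquad \Xi(z,z'):=\psi(z)-\psi(z')+\Psi(z,z').
\]
By \eqref{eq:psi1} we have $\frac12\Psi\le\Xi\le\frac32\Psi$.

Suppose that $\sup\Phi>0$. Since $V_1\le V_2$ and both are uniformly continuous, $|z-z'|$ stays away from zero along a maximising sequence. Since $\Psi$ is bounded along that sequence, $d$ stays away from zero too. The supremum is thus attained at an interior point with $z\ne z'$. At this point set
\[
\Delta:=V_1(z)-V_2(z'),\qquad\text{so that}\qquad \Delta\ge\sup\Phi,\quad \Psi\le2\Delta .
\]

The fields $\mathbb X_i$ are smooth and tangent to the diagonal. Applying one or two of them to $|z-z'|^\gamma$ therefore gives a function bounded by $C|z-z'|^\gamma$. It follows that
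\[
|\mathbb X_i\Psi|\le Cd^{-1}\Delta,\qquad |\mathbb L\Psi|\le Cd^{-2}\Delta .
\]
Let $\eta,\eta'$ be given by Lemma~\ref{lem:doubling}. By \eqref{eq:psi1},
\[
|\eta-\eta'|\le|X\psi(z)-X\psi(z')|+Cd^{-1}\Delta\le Cd^{-1}\Delta .
\]
By \eqref{eq:K} we also have $|z-z'|^\gamma\le2\Delta/K\le c_0\Delta$. Thus Lemma~\ref{lem:G} applies with $a=C/d$. Since $\mathbb L\Xi=\cL\psi(z)-\cL\psi(z')+\mathbb L\Psi$ and $\bar q\ge2$, Lemma~\ref{lem:doubling} yields
\begin{equation}\label{eq:upper}
\cL\psi(z)-\cL\psi(z')\le C_2\,d^{-\bar q}\Delta+2\e .
\end{equation}

\medskip
\noindent{\bf Choice of the Discount.}
The constant $C_2$ does not depend on $\mu$, so we may take $\mu=C_2+2$. Comparing \eqref{eq:upper} with \eqref{eq:psi2} gives
\[
\mu d^{-\bar q}(\Delta-2\delta)-\Delta\le C_2d^{-\bar q}\Delta+2\e .
\]
As $d\le R^2\le1$, we deduce that $\Delta\le2\mu\delta+2\e R^2$. In all cases, therefore, $\sup\Phi\le2\mu\delta+2\e R^2$. Letting $\delta\to0$ we obtain
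\[
V_1(z)-V_2(z')\le\tfrac32\Psi(z,z')+2\e R^2\qquad\text{for all }z,z'\in B_R .
\]
On $B_{R/2}\times B_{R/2}$ we have $\Psi\le C\Gamma R^{-2N}|z-z'|^\gamma$. Multiplying by $V_1(z)+V_2(z')$ completes the proof.
\end{proof}

\subsection{Rough Hamiltonians}

\subsubsection{Improvement of Oscillation}

\begin{prop}\label{prop:osc}
Let $u$ be as in Theorem~\ref{thm:rough}, and let $\kappa=(4\Lambda/\lambda)^{1/(q-1)}$. There are $\sigma>0$ and $\nu\ge2$, depending only on $n,r,p,q$, such that
\[
\osc_{B_{R^\nu}}u\le\Big(1-\frac1\kappa\Big)\osc_{B_R}u+CR^\sigma
\]
whenever $\ov B_R\subset B$.
\end{prop}

\begin{proof}
Let $p_0=(p+nr)/2$ and $\sigma=n(1/p_0-1/p)\in(0,1)$. By H\"older's inequality and the continuity of $F$, there is a smooth $\tilde F$ on $\T^n$ with $\tilde F\ge F$ in $B_R$ and $\|\tilde F\|_{p_0}\le CR^\sigma$. By Lemma~\ref{lem:linear}, $h=\cT\tilde F$ satisfies
\[
\|h\|_\infty+\|Xh\|_\infty\le CR^\sigma,\qquad \cL h\ge F-C\quad\text{in }B_R .
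\]
Put $w=u-\inf_{B_R}u$ and
\[
u_1:=\kappa^{-1}\big(w-h-\|h\|_\infty\big),\qquad u_2:=w+h+\|h\|_\infty .
\]
Since $w\ge0$ and $\kappa>1$, we have $u_1\le u_2$. From \eqref{eq:rough}, the definition of $\kappa$ and the bounds
\[
\tfrac12|\xi|^q-C|\xi'|^q\le|\xi+\xi'|^q\le2|\xi|^q+C|\xi'|^q ,
\]
we obtain
\[
\cL u_1+2\Lambda|Xu_1|^q\le C,\qquad \cL u_2+2\Lambda|Xu_2|^q\ge-C\qquad\text{in }B_R .
\]
Apply Proposition~\ref{prop:key} with $H=2\Lambda|\xi|^q$, $\gamma=s$ and $v=u_2$. For this $\gamma$, only the supremum of $|v|$ enters $\Gamma$. We find the Harnack inequality
\[
\sup_{B_\rho}w\le\kappa\inf_{B_\rho}w+C\big(R^\sigma+R^{-2N}\rho^s\big)\qquad\text{for }\rho\le R/2 .
\]
Take $\rho=R^\nu$ with $\nu=(2N+\sigma)/s$; this is allowed because $R\le\frac12$. Then
\[
\osc_{B_\rho}u\le\Big(1-\frac1\kappa\Big)\sup_{B_\rho}w+CR^\sigma ,
\]
and $\sup_{B_\rho}w\le\osc_{B_R}u$.
\end{proof}

\subsubsection{Logarithmic Modulus of Continuity}

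\begin{proof}[Proof of Theorem~\ref{thm:rough}]
By covering $\sK$, we may assume that $z_0$ lies in a ball concentric with $B$ and of half its radius. Let $R_0$ be a quarter of the radius of $B$, and set $R_j=R_0^{\nu^j}$ and $\vartheta=1-\frac1{2\kappa}$. The numbers $R_j^\sigma$ decay faster than any geometric sequence. By Proposition~\ref{prop:osc} and induction,
\[
\osc_{B_{R_j}(z_0)}u\le C\vartheta^j .
\]
If $R_{j+1}\le|z-z_0|<R_j$, then $|\log|z-z_0||\le C\nu^j$. This gives \eqref{eq:log} with $b=\log(1/\vartheta)/\log\nu$. For $|z-z_0|\ge R_0$ the estimate follows from the boundedness of $u$.
\end{proof}

\subsection{Regular Hamiltonians}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Parts (i) and (ii).}
In case (i) we replace $\gamma$ by $\alpha$, which preserves Assumption~\ref{hyp:H} on $B$. Let $f_\delta$ be a mollification of $\chi f$, and let $h_\delta=\cT f_\delta$. In both cases Lemma~\ref{lem:linear} bounds $h_\delta$ and $Xh_\delta$ in $C^\gamma$, uniformly in $\delta$. The function $u_\delta=u-h_\delta$ solves
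\[
\cL u_\delta+H_\delta(z,Xu_\delta)=f-f_\delta\quad\text{in }B,\qquad H_\delta(z,\xi):=H\big(z,\xi+Xh_\delta(z)\big)-\mu_0h_\delta(z).
\]
By Young's inequality, $H_\delta$ satisfies Assumption~\ref{hyp:H} with constants independent of $\delta$. Since $f$ is continuous, $\e_\delta:=\sup_B|f-f_\delta|$ tends to zero.

Let $\gamma_j=\min\{js,\gamma\}$. Suppose that $u$ is bounded in $C^{\gamma_j}$ on compact subsets of $B$, as is the case for $j=0$. Then so is $u_\delta$, uniformly in $\delta$. Apply Proposition~\ref{prop:key} with exponent $\gamma_{j+1}$, with $u_1=v=u_2=u_\delta$ and $\e=\e_\delta$. Add back $h_\delta$ and let $\delta\to0$. This bounds $u$ in $C^{\gamma_{j+1}}$ on compact subsets of $B$. After finitely many steps $\gamma_j=\gamma$.

\medskip
\noindent{\bf Part (iii).}
By (ii), applied on relatively compact subsets, $u$ is locally Lipschitz. Test functions touching $u$ thus have bounded gradient at the contact point, and $-C\le\cL u\le C$ in $B$ in the viscosity sense. For linear degenerate elliptic operators with smooth coefficients and a continuous right hand side, viscosity sub- and supersolutions are also sub- and supersolutions in distributions \cite{Ishii}. Hence $\cL u\in L^\infty(B)$.

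Let $\chi'\in C_c^\infty(B)$. By hypoellipticity,
\begin{equation}\label{eq:split}
u-\cT\big(\chi'(\cL u+\mu_0u)\big)\quad\text{is smooth in the interior of }\{\chi'=1\}.
\end{equation}
Lemma~\ref{lem:linear} (i) now shows that $Xu$ is locally H\"older continuous. In particular $u$ is continuously differentiable along the integral curves of $X_1,\dots,X_m$. Every test function $\varphi$ touching $u$ therefore has $X\varphi=Xu$ at the contact point. It follows that $u$ is a viscosity solution, and hence a distributional solution, of the linear equation $\cL u=g$ with
\[
g=f-H(\cdot,Xu).
\]
If $u,Xu\in C^\beta_{\rm loc}(B)$, then $g\in C^\beta_{\rm loc}(B)$. By \eqref{eq:split} and Lemma~\ref{lem:linear} (ii), $u,Xu\in C^{\beta+s}_{\rm loc}(B)$. By induction $u$ is smooth.
\end{proof}

\section{Failure of H\"older Regularity}\label{sec:counter}

We treat the two cases of Theorem~\ref{thm:counter} together. In this section balls are centred at the origin.

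\subsection{Geometric Setup}

Fix an even integer $k\ge q$. The variables are $t$, $x_i$ and $y_{ij}$, for $i=1,2$ and $j=1,\dots,k$. In case (ii) there are further variables $w_{ij}$. Let
\[
Y:=\partial_t+\sum_{i,j}x_i^j\,\partial_{y_{ij}} .
\]
The operator under study is $Y+\cE$, where
\begin{align*}
&\text{in case (i):}&&X_0=Y,&&X=\nabla_x,&&\cE=-\Delta_x;\\
&\text{in case (ii):}&&X_0=Y+\cE,&&X=(\nabla_x,\nabla_w),&&\cE=\sum_{i,j}w_{ij}^{k+1}\,\partial_{y_{ij}} .
\end{align*}
By a \emph{subsolution} we mean a function with $(Y+\cE)u+\lambda|Xu|^q\le0$. By a \emph{supersolution} we mean one with $(Y+\cE)u+\Lambda|Xu|^q\ge0$.

Repeated commutators of $X_0$ with $\partial_{x_i}$ span the $y$ directions, so Assumption~\ref{hyp:Hor} holds. To check controllability in time $\tau$ in case (ii), interpolate $x$ and $w$ linearly between the given states, and add $a_{ij}t(\tau-t)$ to $w_{ij}$. Since $k+1$ is odd, $\int_0^\tau w_{ij}^{k+1}\,dt$ takes every real value as $a_{ij}$ varies. Any final value of $y_{ij}$ can thus be reached.

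\subsubsection{Translations and Dilations}

Put $y_{i0}:=t$. For a point $\bar z$, with $\bar w=0$ in case (ii), let $\ell_{\bar z}$ be the affine map
\[
t\mapsto\bar t+t,\qquad x_i\mapsto\bar x_i+x_i,\qquad y_{ij}\mapsto\bar y_{ij}+\sum_{l=0}^j\binom jl\bar x_i^{\,j-l}y_{il},\qquad w\mapsto w .
\]
By the binomial theorem, these maps preserve $Y$ and $X$. They form a group. We also use the dilations
\[
D_{T,R}(t,x_i,y_{ij},w):=(Tt,\,Rx_i,\,TR^jy_{ij},\,Rw).
\]
Any composition of translations and dilations has the form $\Pi=\ell_{\bar z}\circ D_{T,R}$. We call $\Pi$ a \emph{chart} if $|\bar z|,T,R\le1$. Define
\[
\omega(\Pi):=\Big(\frac{R^q}{T}\Big)^{\frac1{q-1}},\qquad
\e(\Pi):=\begin{cases}T/R^2&\text{in case (i)},\\ R&\text{in case (ii)}.\end{cases}
\]
Both quantities are multiplicative under composition.

The function $u$ \emph{read in the chart} $\Pi$ is $\omega(\Pi)^{-1}u\circ\Pi$. This operation preserves sub- and supersolutions, with $\cE$ replaced by an operator $\cE_\Pi$. In case (i), $\cE_\Pi=-\e(\Pi)\Delta_x$. In case (ii), $\cE_\Pi$ is a vector field in the $y$ directions, whose coefficient of $\partial_{y_{ij}}$ is at most $CR^{k+1-j}\le C\e(\Pi)$ in absolute value on $B_2$.

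We will check the inequalities almost everywhere. This suffices for Lipschitz functions $U$ with $XU$ continuous and $\Delta_xU$ bounded, since their mollifications then satisfy the inequalities up to locally uniformly small errors. For subsolutions in case (ii), Lipschitz continuity alone suffices, by Jensen's inequality.

\subsubsection{A Front}

For $x,y\in\R$ let
\[
\varphi(x):=\frac{|x|^{1+k/q}}{1+k/q},\qquad P(x,y):=\max_{0\le\theta\le1}\big(\theta\varphi(x)-\theta^qy\big)\ge0 .
\]
The maximum is attained at $\theta=1$ if $qy\le\varphi(x)$, and at $\theta=(\varphi(x)/(qy))^{1/(q-1)}$ otherwise. The function $P$ is locally Lipschitz, and away from the origin $P_x=\theta\varphi'(x)$ and $P_y=-\theta^q$. Hence $P_x$ is continuous, and almost everywhere
\begin{equation}\label{eq:P}
x^kP_y+|P_x|^q=0,\qquad |P_y|\le1,\qquad |P_x|\le|x|^{k/q},\qquad |P_{xx}|\le C|x|^{k/q-1}.
\end{equation}

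\begin{remark}\label{rmk:first}
For every $\delta>0$, the function $\min\{P(x/\delta,y/\delta^{k+q}),1\}$ solves $x^ku_y+|u_x|^q=0$. It equals $0$ at the origin and $1$ at $(0,-\delta^{k+q})$. Without the diffusion, H\"ormander's condition therefore gives no modulus of continuity, even for a regular Hamiltonian.
\end{remark}

\subsection{Inserting a Front}

\begin{lemma}\label{lem:step}
There are constants $A\ge1$, $\e_*,\vartheta\in(0,1)$ and $\nu>1$ with the following property. Write $U_i:=Ax_i-A^qt$. Let $i\in\{1,2\}$, and let $\Pi$ be a chart with $\Pi(\ov B_1)\subset\ov B_1$ and $\e:=\e(\Pi)\le\e_*$. Then there are a Lipschitz subsolution $\un u$ and a Lipschitz supersolution $\ov u\ge\un u$ in $\Pi(B_1)$, and a chart $\Pi'$ with $\Pi'(\ov B_1)\subset\Pi(B_{1/2})$, such that:
\begin{enumerate}[(a)]
\item read in $\Pi$, both functions equal $U_i$ outside $B_{1/2}$, and differ from $U_i$ by at most $4$;
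\item read in $\Pi'$, both equal $U_{3-i}$ plus the same constant on $\ov B_1$;
\item $\omega(\Pi')=\vartheta\,\omega(\Pi)$, \ $\e(\Pi')\le\e^\nu$, \ and \ $\operatorname{diam}\Pi'(\ov B_1)\le C\e^{1/(2k+2q)}$.
\end{enumerate}
In case (ii), $\ov u$ is also a subsolution.
\end{lemma}

\begin{proof}
By symmetry we take $i=2$. We work in the chart $\Pi$ and set $\delta=\e^{1/(2k+2q)}$.

\medskip
\noindent{\bf The Front.}
Fix a smooth function $\sigma$ with values in $[-1,3]$, equal to $3$ on $B_{1/4}$ and to $-1$ outside $B_{1/2}$. Fix a smooth concave function $\Theta$ with $\Theta(g)=g$ for $g\le-1$ and $\Theta(g)=0$ for $g\ge1$. Define
\[
P_\delta:=P\big(x_1/\delta,\;y_{1k}/\delta^{k+q}\big),\qquad g:=P_\delta-\sigma,\qquad \un U:=U_2+\Theta(g),\qquad \ov U:=U_2+\min\{g,0\}.
\]
Then $U_2-3\le\un U\le\ov U\le U_2$. Outside $B_{1/2}$ we have $g\ge1$, so both functions equal $U_2$ there.

Let $S=|\partial_{x_1}P_\delta|$. By \eqref{eq:P}, in $B_1$,
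\[
YP_\delta=-S^q,\qquad |\nabla g|+|\Delta_xg|\le C\delta^{-k-q}.
\]
By the choice of $\delta$, it follows that $|\cE_\Pi g|+|\cE_\Pi\Theta(g)|\le C$. Also $\cE_\Pi U_2=0$.

Let either $U=\un U$ and $a=\Theta'(g)\in[0,1]$, or $U=U_2+g$ and $a=1$. Then
\[
-(Y+\cE_\Pi)U=A^q+aS^q+O(1),\qquad |XU|=(A^2+a^2S^2)^{1/2}+O(1),
\]
with errors bounded independently of $A$ and $\delta$. We fix $A$ so large that
\[
\tfrac12(A^q+aS^q)\le-(Y+\cE_\Pi)U\le2(A^q+aS^q),\qquad \tfrac12\max\{A,aS\}\le|XU|\le2(A+aS).
\]
Since $a^q\le a$, we have $|XU|^q\le4^q\cdot\frac12(A^q+aS^q)$. Thus both choices of $U$ are subsolutions. For $a=1$ we also have $2(A^q+S^q)\le2^{q+2}|XU|^q$, so $U_2+g$ is a supersolution.

The affine function $U_2$ is both a sub- and a supersolution. Hence $\ov U=\min\{U_2,U_2+g\}$ is a supersolution. In case (ii) it is also a subsolution, since it is Lipschitz and satisfies the inequality almost everywhere.

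\medskip
\noindent{\bf Flattening the Steep Part.}
Let $z_*$ be the point with $x_1=1$ and all other coordinates zero. For $\rho>0$ put
\[
\Sigma:=D_{\delta^q,\delta}\circ\ell_{z_*}\circ D_{\rho,\rho},\qquad\text{so that}\quad\omega(\Sigma)=\rho .
\]
If $\rho$ and $\delta$ are small, then $\Sigma(B_2)\subset B_{1/4}$, and on this set the maximum defining $P$ is attained at $\theta=1$. Thus, on $B_2$,
\[
g\circ\Sigma=\varphi(1+\rho x_1)-\sum_{l=0}^k\binom kl\rho^{1+l}y_{1l}-3\le-1,\qquad U_2\circ\Sigma=\rho\,(A\delta x_2-A^q\delta^qt).
\]
So $\un U=\ov U=U_2+g$ on $\Sigma(B_2)$. Recalling that $\varphi'(1)=1$ and $y_{10}=t$, we obtain
\[
\rho^{-1}\,\un U\circ\Sigma=\text{const}+x_1-t+e,\qquad \sum_{l=0}^2\|D^le\|_{L^\infty(B_2)}\le C(\rho+A^q\delta).
\]
In both $\un U$ and $\ov U$, multiply $e$ by a fixed smooth function which vanishes on $\ov B_1$ and equals $1$ near $\partial B_2$. Fix $\rho$ small, and then take $\e_*$ small. Read in the chart $\Pi\circ\Sigma$, the modified function $U$ has both $-(Y+\cE_{\Pi\circ\Sigma})U$ and $|XU|$ between $\frac12$ and $2$ on $B_2$. It is therefore a sub- and a supersolution there. The modification changes $\un U$ and $\ov U$ by less than $1$. This defines $\un u$ and $\ov u$, and (a) holds.

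\medskip
\noindent{\bf The New Chart.}
Let $\Pi':=\Pi\circ\Sigma\circ D_{A^{-1},A^{-q}}$. The last dilation maps $\ov B_1$ into itself and has $\omega=A^{-q-1}$. Read through it, $x_1-t$ becomes $U_1$. This proves (b), and the first claim of (c) with $\vartheta=\rho A^{-q-1}$.

Next, $\e(\Pi')\le C\delta^{a_0}\e$, where $a_0=q-2$ in case (i) and $a_0=1$ in case (ii). In both cases $a_0>0$; this is where $q>2$ is used. After reducing $\e_*$, we get $\e(\Pi')\le\e^\nu$ with $\nu=1+a_0/(4k+4q)$. Finally, both dilation parameters of $\Pi'$ are at most $\delta$, and $\Pi'(0)\in\ov B_1$. This gives the bound on the diameter.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Pi_0=D_{\tau^q,\tau}$, with $\tau$ so small that $\e(\Pi_0)\le\e_*$. Then $\omega(\Pi_0)=1$. Start with $\un u_0=\ov u_0=U_2\circ\Pi_0^{-1}$ on $\R^n$.

Apply Lemma~\ref{lem:step} repeatedly, alternating the index $i$ and adding constants. At stage $j$ we replace the current affine function inside $\Pi_j(B_1)$ by the pair given by the lemma, and set $\Pi_{j+1}=\Pi_j'$. By (a) and (b), this produces subsolutions $\un u_j$ and supersolutions $\ov u_j\ge\un u_j$ on $\R^n$. Stage $j$ changes them by at most $4\vartheta^j$. They thus converge uniformly to a continuous subsolution $\un u$ and a continuous supersolution $\ov u\ge\un u$.

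On $\Pi_j(\partial B_1)$ the two limits coincide with the affine function of stage $j$, whose oscillation there is at least $\vartheta^j$. By (c), this set has diameter at most $C\exp(-c\nu^j)$. Consequently, for every $u$ with $\un u\le u\le\ov u$, there are points $z_j,z_j'\in\ov B_1$ such that
\[
|u(z_j)-u(z_j')|\ge\vartheta^j,\qquad |z_j-z_j'|\le C\exp(-c\nu^j).
\]
Such a function violates \eqref{eq:log} for every $b>\log(1/\vartheta)/\log\nu$. In particular it is not H\"older continuous.

It remains to find a continuous $u$ between $\un u$ and $\ov u$ which is both a sub- and a supersolution. In case (ii) we take $u=\ov u$.

In case (i) we use Perron's method \cite[Section 4]{CIL}. Let $u$ be the supremum of all upper semicontinuous subsolutions lying below $\ov u$. Since $\ov u$ is continuous, $u$ is itself such a subsolution, and $u\ge\un u$.

The function $\ov u$ is the sum of a linear function of $(t,x)$ and a continuous function with compact support. Hence
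\[
\varpi(\bar z):=\sup_{\R^n}|\ov u\circ\ell_{\bar z}-\ov u|\longrightarrow0\qquad\text{as }\bar z\to0 .
\]
In case (i) the translations preserve the operator. So $u\circ\ell_{\bar z}^{\pm1}-\varpi(\bar z)$ are subsolutions below $\ov u$, and by maximality $|u\circ\ell_{\bar z}-u|\le\varpi(\bar z)$. For each $z$, the map $\bar z\mapsto\ell_{\bar z}(z)$ is a diffeomorphism. It follows that $u$ is continuous.

Where $u<\ov u$, maximality and the bump construction \cite[Lemma 4.4]{CIL} give $\cL u+\lambda|Xu|^q\ge0$, and hence $\cL u+\Lambda|Xu|^q\ge0$. Where $u=\ov u$, a test function touching $u$ from below also touches $\ov u$ from below, and so satisfies the same inequality. Thus $u$ is a supersolution, and the proof is complete.
\end{proof}

\end{document}
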